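\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\dhaus}{d_{\textnormal{H}}}
\newcommand{\dvechaus}{\vec{d}_{\textnormal{H}}}
\newcommand{\CovNum}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}

\begin{document}

\title[The sharp relaxation rate for Fr\'echet mean sets]{The sharp relaxation rate for Fr\'echet mean sets,\\ via one maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How much must the empirical Fr\'echet mean set be relaxed in order to converge almost surely, in the Hausdorff metric, to the population Fr\'echet mean set? Blanchard and Jaffe showed that the threshold is an explicit multiple of $\sqrt{\log\log n/n}$, using limit theorems in Banach spaces. We give a short proof of their theorem, under the same hypotheses and with the same constant, which uses only classical facts about real random variables. Its one substantial step is a maximal inequality obtained by chaining an exponential supermartingale. We also deduce their Gaussian error bound and their result on adaptive relaxation, and we show that the latter needs a small correction when the threshold constant is zero.
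\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Non-Euclidean statistics deals with data such as shapes, trees and networks, which can be compared by a distance but cannot be added. The usual substitute for the mean or the median is the \emph{Fr\'echet mean}, defined by minimizing an expected power of the distance. The minimizer need not be unique, so the object to be estimated is in general a set.

Our setting is the following. We fix $p\ge1$ and a metric space $(X,d)$ whose closed balls are compact. For $q\ge 0$, let $\Pcal_q(X)$ consist of the Borel probability measures $\mu$ with $\int d^q(x,y)\,d\mu(y)<\infty$ for some $x\in X$. For $\mu\in\Pcal_{p-1}(X)$ and $\varepsilon\ge0$, the \emph{relaxed Fr\'echet mean set} is
\[
F_p(\mu,\varepsilon):=\left\{x\in X:\int_X\big(d^p(x,y)-d^p(x',y)\big)\,d\mu(y)\le\varepsilon\text{ for all }x'\in X\right\},
\]
and the \emph{Fr\'echet mean set} is $F_p(\mu):=F_p(\mu,0)$. We observe independent samples $Y_1,Y_2,\ldots$ from $\mu$, and write $\bar\mu_n$ for the empirical measure of the first $n$. The estimator under study is $F_p(\bar\mu_n,\varepsilon_n)$, where the \emph{random relaxation rate} $\varepsilon_n$ is any sequence of non-negative random variables. For non-empty compact sets $A$ and $B$, put
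\[
\dvechaus(A,B):=\max_{x\in A}d(x,B)\qquad\text{and}\qquad \dhaus(A,B):=\max\{\dvechaus(A,B),\dvechaus(B,A)\}.
\]
The estimator is \emph{strongly $\dhaus$-consistent} if $\dhaus(F_p(\bar\mu_n,\varepsilon_n),F_p(\mu))\to0$ almost surely.

The two halves of this convergence behave differently. Under mild conditions, a vanishing relaxation gives $\dvechaus(F_p(\bar\mu_n,\varepsilon_n),F_p(\mu))\to0$; laws of large numbers of this kind were developed in \cite{Zie,BP,Sch,EJ}. The other half can fail without relaxation, even in a finite space \cite{EJ}, and Sch\"otz \cite{Sch} noticed in a two-point example that a slowly vanishing relaxation restores it. A similar slack is used for set estimation in econometrics \cite{CHT}, and confidence sets for Fr\'echet mean sets are constructed in \cite{Miy}.

Blanchard and Jaffe \cite{BJ} found the exact threshold for strong $\dhaus$-consistency. Their proof applies the Jain--Marcus central limit theorem \cite{JM}, and then the Ledoux--Talagrand characterization of the law of the iterated logarithm (LIL) in Banach spaces \cite{LT}. It reads the threshold off the unit ball of a reproducing kernel Hilbert space, and it localizes the problem through a separate strong law based on convergence of measures and of closed sets. Related almost sure rates in stochastic optimization \cite{BFW,NWG} also rest on infinite-dimensional LILs. Yet the threshold itself involves only variances of real random variables, which suggests the following.

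\begin{question}
Can the threshold be obtained, in full generality, directly from the LIL for real random variables?
\end{question}

We show that it can. The complete argument is Section~\ref{sec:proofs}, and it uses no result from \cite{BJ}.

\section{Main results}\label{sec:results}

We work under the entropy condition of \cite{BJ}. For a compact set $K$, let $\CovNum_K(r)$ be the smallest size of an \emph{$r$-net} of $K$, that is, of a set $T\subseteq K$ such that $d(x,T)\le r$ for all $x\in K$.

\begin{definition}
We call $(X,d)$ a \emph{Heine--Borel--Dudley (HBD) space} if each non-empty closed bounded set $K\subseteq X$ is compact and satisfies $\int_0^\infty\sqrt{\log\CovNum_K(r)}\,dr<\infty$.
\end{definition}

For $\mu\in\Pcal_{2p-2}(X)$, define
\[
s_\mu(x,x'):=\sqrt{2\,\Var_{Y\sim\mu}\big(d^p(x,Y)-d^p(x',Y)\big)},\qquad
\sigma_p(\mu,\varepsilon):=\sup_{x,x'\in F_p(\mu,\varepsilon)}s_\mu(x,x'),
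\]
and $\sigma_p(\mu):=\sigma_p(\mu,0)$. Our subject is the following theorem.

\begin{theorem}[{\cite[Theorem~2.3]{BJ}}]\label{thm:main}
Suppose that $(X,d)$ is a HBD space, $p\ge1$, $\mu\in\Pcal_{2p-2}(X)$, and $\varepsilon_n$ is a random relaxation rate.
\begin{itemize}
\item[(i)] Assume that, almost surely, $\varepsilon_n\to0$ and $\liminf_{n}\varepsilon_n\sqrt{n/\log\log n}>\sigma_p(\mu)$. Then $F_p(\bar\mu_n,\varepsilon_n)$ is strongly $\dhaus$-consistent, and almost surely it contains $F_p(\mu)$ for all large $n$.
\item[(ii)] Assume that, almost surely, $\limsup_{n}\varepsilon_n\sqrt{n/\log\log n}<\sigma_p(\mu)$. Then
\[
\P\big(\dvechaus(F_p(\mu),F_p(\bar\mu_n,\varepsilon_n))\to0\big)=0.
\]
In particular, $F_p(\bar\mu_n,\varepsilon_n)$ is not strongly $\dhaus$-consistent.
\end{itemize}
\end{theorem}

The proof, in Section~\ref{sec:proofs}, uses the Borel--Cantelli lemma, the strong law of large numbers (SLLN) for real random variables, and these two facts.
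\begin{itemize}
\item \emph{Ville's inequality} \cite{Vil}. A non-negative supermartingale with $M_0=1$ satisfies $\P(\sup_nM_n\ge e^h)\le e^{-h}$ for all $h>0$.
\item \emph{The Hartman--Wintner LIL} \cite{HW}. Independent, identically distributed, centered real random variables $\xi_i$ of finite variance satisfy $\limsup_n(\xi_1+\cdots+\xi_n)/\sqrt{n\log\log n}=\sqrt{2\Var\,\xi_1}$ almost surely.
\end{itemize}
Some scalar LIL is unavoidable: for the uniform measure on two points, Theorem~\ref{thm:main} is the LIL for coin tossing.

The two companion theorems of \cite{BJ} follow quickly from the same estimates. We prove them in Appendix~\ref{app:companion}; neither is needed for Theorem~\ref{thm:main}.

\begin{theorem}[{cf.\ \cite[Theorem~2.2]{BJ}}]\label{thm:gauss}
For $X$, $p$ and $\mu$ as in Theorem~\ref{thm:main}, there is $M<\infty$ with the following property. If $c\ge M$, and if $\varepsilon_n\to0$ and $\liminf_n\varepsilon_n\sqrt n\ge c$ almost surely, then for every $\delta>0$,
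\[
\limsup_{n\to\infty}\P\big(\dhaus(F_p(\bar\mu_n,\varepsilon_n),F_p(\mu))\ge\delta\big)\le\exp\left(-\frac{(c-M)^2}{\sigma_p^2(\mu)}\right),
\]
where the bound is read as $0$ if $\sigma_p(\mu)=0$.
\end{theorem}

The hypothesis $\varepsilon_n\to0$ is absent from the statement in \cite{BJ}, but it is used in the proof there. It cannot be dropped, since a large constant relaxation on a bounded space returns all of $X$.

\begin{theorem}[{cf.\ \cite[Theorem~2.4]{BJ}}]\label{thm:adaptive}
For $X$, $p$ and $\mu$ as in Theorem~\ref{thm:main}, let $\varepsilon_{1,n}\to0$ and $\varepsilon_{1,n}\sqrt{n/\log\log n}\to\infty$ almost surely, and put $\hat\sigma_n:=\sigma_p(\bar\mu_n,\varepsilon_{1,n})$. Then $\hat\sigma_n\to\sigma_p(\mu)$ almost surely. Moreover, for every $\delta>0$:
\begin{itemize}
\item[(i)] The rate $(1+\delta)\hat\sigma_n\sqrt{\log\log n/n}$ gives strong $\dhaus$-consistency if $\sigma_p(\mu)>0$ or $F_p(\mu)$ is a singleton.
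\item[(ii)] The rate $(\hat\sigma_n+\delta)\sqrt{\log\log n/n}$ always gives strong $\dhaus$-consistency.
\end{itemize}
\end{theorem}

In \cite{BJ}, part (i) is stated without a proviso, but its proof needs $(1+\delta)\sigma_p(\mu)>\sigma_p(\mu)$. The next result, proved in Appendix~\ref{app:example}, shows that the proviso cannot be removed. Part (ii) is a repair that covers every case.

\begin{proposition}\label{prop:example}
There are a compact HBD space $X$ and a measure $\mu$ with $\sigma_2(\mu)=0$ such that, for $p=2$, $\varepsilon_{1,n}=n^{-1/4}$ and every $\delta>0$, the estimator in Theorem~\ref{thm:adaptive}(i) does not converge to $F_2(\mu)$ in $\dhaus$, even in probability.
\end{proposition}

We turn to the method and its sources. The sharp constant in Theorem~\ref{thm:main} is produced by finitely many pairs of points at a time, where the scalar LIL applies. Passing from a finite net to the whole space requires only a crude bound on oscillations over short distances. We get that bound from a supermartingale normalized by the observed squares of a Lipschitz constant. This normalization gives sub-Gaussian estimates from a second moment, and Ville's inequality makes them uniform in time. Thus we need no truncation, no symmetrization, and no identification of a cluster set.

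The individual tools are known. The supermartingale is that of Bercu and Touati \cite{BT}, and its use with Ville's inequality is treated systematically in \cite{HRMS}. The chaining is Dudley's \cite{Dud}. Normalizing by a random Lipschitz constant goes back to \cite{JM}, and chaining has been combined with the Bercu--Touati inequality, for a different problem, in \cite{JN}. The oscillation bound \eqref{eq:osc} below also follows from the LIL in Banach spaces, and reducing a uniform LIL to such a bound is classical \cite{Kue,KD}. The idea of studying the centered Fr\'echet functional near $F_p(\mu)$ is taken from \cite{BJ}. Our contribution is the short, self-contained route from these tools to the theorem.

Like \cite{BJ}, we leave open what happens at the critical rate $\varepsilon_n=\sigma_p(\mu)\sqrt{\log\log n/n}$.

\section{Proof of results}\label{sec:proofs}

Subsection~\ref{subsec:defs} confines the problem to a compact ball, and Subsection~\ref{subsec:prob} proves the maximal inequality. Subsection~\ref{subsec:slln} deduces one-sided convergence, and Subsection~\ref{subsec:main} proves Theorem~\ref{thm:main}. Throughout, $X$ is HBD and $\mu\in\Pcal_{2p-2}(X)$. We abbreviate
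\[
F:=F_p(\mu),\qquad \sigma:=\sigma_p(\mu),\qquad a_n:=\sqrt{n\log\log n}\quad(n\ge3).
\]
We bound each event by comparing it with an evidently measurable one, so probabilities may be read as outer probabilities.

\subsection{Basic definitions and localization}\label{subsec:defs}

Fix $o\in X$, and set $f_x(y):=d^p(x,y)-d^p(o,y)$. By the mean value theorem, all $x,x'$ in the closed ball $B_r(o)$ satisfy
\begin{equation}\label{eq:lip}
|f_x(y)-f_{x'}(y)|\le L_r(y)\,d(x,x'),\qquad\text{where }L_r(y):=p\,(r+d(o,y))^{p-1}.
\end{equation}
The moment assumption says that $L_r\in L^2(\mu)$. Hence
\[
\Phi(x):=\E f_x(Y_1)\qquad\text{and}\qquad\Phi_n(x):=\frac1n\sum_{i=1}^nf_x(Y_i)
\]
are continuous functions vanishing at $o$. In this notation, $F$ is the set of minimizers of $\Phi$, and $F_p(\bar\mu_n,\varepsilon)=\{\Phi_n\le\inf\Phi_n+\varepsilon\}$.

\begin{lemma}\label{lem:local}
There is a ball $K=B_R(o)$ which contains $F$ and which, almost surely, contains $F_p(\bar\mu_n,1)$ for all large $n$. The sets $F$ and $F_p(\bar\mu_n,\varepsilon)$, for all $n$ and $\varepsilon\ge0$, are non-empty and compact.
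\end{lemma}

\begin{proof}
For $r>0$, put $g_r(y):=\big(|r-d(o,y)|^p-d^p(o,y)\big)/r$, so that $|g_r|\le L_r$. The numerator is convex in $r$ and vanishes at $r=0$. So $g_r(y)$ is non-decreasing in $r$, and its limit as $r\to\infty$ is $1$ if $p=1$ and $\infty$ if $p>1$. By monotone convergence, we can fix $R\ge2$ with $\E g_R(Y_1)>1/2$. Whenever $r:=d(o,x)>R$, the triangle inequality gives
\[
f_x\ge r\,g_r\ge r\,g_R.
\]
Thus $\Phi(x)>d(o,x)/2>1$ outside $K$. By the SLLN for $g_R(Y_i)$, almost surely the same holds for $\Phi_n$ for all large $n$. Since $\Phi(o)=\Phi_n(o)=0$, this proves the first claim. It also shows that the sublevel sets of $\Phi$ are compact, and the same argument applies with $\bar\mu_n$ in place of $\mu$. This proves the second claim.
\end{proof}

We fix this $K$ and write $L:=L_R$ and $\tau:=\E L(Y_1)^2$. By \eqref{eq:lip}, we have $s_\mu\le\sqrt{2\tau}\,d$ on $K\times K$, so $\sigma<\infty$.

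\subsection{Probabilistic setting}\label{subsec:prob}

Define
\[
G_n(x,x'):=n\big(\Phi_n(x)-\Phi_n(x')\big)-n\big(\Phi(x)-\Phi(x')\big).
\]
This function is continuous, and $G_n(x,x'')=G_n(x,x')+G_n(x',x'')$. For each fixed pair $u,v$, the Hartman--Wintner LIL gives
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}G_n(u,v)/a_n=s_\mu(u,v)\quad\text{almost surely.}
\end{equation}
For $m\ge1$, let $r_m:=2^{2-m}R$, so that $r_1\ge\diam K$. We want to bound the oscillation
\[
\omega_{n,m}:=\max\{G_n(x,x'):x,x'\in K,\ d(x,x')\le r_m\}.
\]
The bound will involve $V_n:=\frac12\sum_{i=1}^n(L(Y_i)^2+\tau)$. By the SLLN, $V_n/n\to\tau$ almost surely.

\begin{lemma}\label{lem:ville}
Let $g$ be measurable with $|g|\le L$, and let $S_n:=\sum_{i=1}^n(g(Y_i)-\E g(Y_1))$. For every integer $N\ge1$ and every $h>0$, with probability at least $1-e^{-h}$,
\[
\max_{n\le N}S_n\le\sqrt{hN}\,(1+V_N/N).
\]
\end{lemma}

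\begin{proof}
Every real $z$ satisfies $e^{z-z^2/2}\le1+z+z^2/2$. Indeed, $z-z^2/2\le\log(1+z)$ for $z\ge0$, and $e^z\le1+z+z^2/2$ for $z\le0$. Taking $z=\lambda g(Y_1)$ and using $|g|\le L$, we get
\[
\E\, e^{\lambda g(Y_1)-\lambda^2L(Y_1)^2/2}\le1+\lambda\,\E g(Y_1)+\lambda^2\tau/2\le e^{\lambda\E g(Y_1)+\lambda^2\tau/2}.
\]
So $\exp(\lambda S_n-\lambda^2V_n)$ is a supermartingale started at $1$. For $\lambda>0$, Ville's inequality shows that, with probability at least $1-e^{-h}$, we have $S_n\le h/\lambda+\lambda V_n$ for all $n$. Take $\lambda=\sqrt{h/N}$.
\end{proof}

\begin{proposition}\label{prop:max}
There are finite constants $\eta_m\to0$ such that, for every integer $N\ge1$ and every $t\ge1$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:max}
\max_{n\le N}\omega_{n,m}\le\eta_m\sqrt{tN}\,(1+V_N/N)\quad\text{for all }m\ge1.
\end{equation}
Consequently, with $C:=2(1+\tau)$, we have almost surely
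\begin{equation}\label{eq:osc}
\limsup_{n\to\infty}\omega_{n,m}/a_n\le C\eta_m\quad\text{for all }m\ge1.
\end{equation}
\end{proposition}

\begin{proof}
For $k\ge1$, let $T_k$ be an $r_k$-net of $K$ of smallest size. Let $E_k$ be the set of ordered pairs $(u,v)$ of points of $T_k\cup T_{k+1}$ with $d(u,v)\le3r_k$. Put
\[
H_k:=k+\log|E_k|\qquad\text{and}\qquad\eta_m:=9\sum_{k\ge m}r_k\sqrt{H_k}.
\]
The series converges, because $|E_k|\le4|T_{k+1}|^2$ and $\sum_kr_k\sqrt{\log|T_k|}\le2\int_0^\infty\sqrt{\log\CovNum_K(r)}\,dr<\infty$.

For each $k$ and each $(u,v)\in E_k$, apply Lemma~\ref{lem:ville} with $g=(f_u-f_v)/(3r_k)$ and $h=tH_k$. The failure probabilities add up to at most $\sum_k|E_k|e^{-tH_k}\le\sum_ke^{-tk}\le2e^{-t}$. When no failure occurs,
\begin{equation}\label{eq:link}
G_n(u,v)\le3r_k\sqrt{H_k}\,\sqrt{tN}\,(1+V_N/N)\quad\text{for all }n\le N,\ k\ge1,\ (u,v)\in E_k.
\end{equation}
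Given $x,x'\in K$ with $d(x,x')\le r_m$, choose $x_k,x_k'\in T_k$ within distance $r_k$ of $x,x'$ respectively. By additivity and continuity of $G_n$,
\[
G_n(x,x')=G_n(x_m,x_m')+\sum_{k\ge m}\big(G_n(x_{k+1},x_k)+G_n(x_k',x_{k+1}')\big).
\]
The first pair lies in $E_m$, and the two pairs in the $k$th summand lie in $E_k$. So each $E_k$ is used at most three times, and summing \eqref{eq:link} gives \eqref{eq:max}.

Now take $N=2^j$ and $t=2\log j$ for $j\ge2$. By Borel--Cantelli, almost surely \eqref{eq:max} holds for all large $j$. For $2^{j-1}<n\le2^j$ we have $\sqrt{tN}\le(2+o(1))a_n$, and $V_N/N\to\tau$. This gives \eqref{eq:osc}.
\end{proof}

\subsection{Strong law of large numbers}\label{subsec:slln}

The case $m=1$ of \eqref{eq:osc} already gives one half of the Hausdorff convergence.

\begin{lemma}\label{lem:slln}
Almost surely, for every non-negative sequence $\varepsilon_n\to0$, we have $F_p(\bar\mu_n,\varepsilon_n)\subseteq K$ for all large $n$, and $\dvechaus(F_p(\bar\mu_n,\varepsilon_n),F)\to0$.
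\end{lemma}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:local}. Once it holds, any $x\in F_p(\bar\mu_n,\varepsilon_n)$ and $u\in F$ satisfy
\[
\Phi(x)-\min\Phi=\Phi_n(x)-\Phi_n(u)+G_n(u,x)/n\le\varepsilon_n+\omega_{n,1}/n,
\]
and the right side tends to $0$ by \eqref{eq:osc}. For each $\delta>0$, the continuous function $\Phi-\min\Phi$ is bounded away from $0$ on the compact set $\{x\in K:d(x,F)\ge\delta\}$. So $F_p(\bar\mu_n,\varepsilon_n)$ eventually avoids that set.
\end{proof}

\subsection{Proof of the main result}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $D_n:=\max_F\Phi_n-\min_X\Phi_n$, so that $F\subseteq F_p(\bar\mu_n,\varepsilon_n)$ exactly when $D_n\le\varepsilon_n$. Fix $m$ and a finite $(r_m/2)$-net $T$ of $F$, and let $x_n$ minimize $\Phi_n$. By Lemma~\ref{lem:slln} with zero relaxation, almost surely for all large $n$ the point $x_n$ lies in $K$ and within $r_m$ of some $v\in T$. Any $x\in F$ is within $r_m$ of some $u\in T$. Since $\Phi(x)\le\Phi(x_n)$,
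\[
n\big(\Phi_n(x)-\Phi_n(x_n)\big)\le G_n(x,x_n)=G_n(x,u)+G_n(u,v)+G_n(v,x_n).
\]
Therefore, almost surely for all large $n$,
\begin{equation}\label{eq:upper}
nD_n\le\max_{u,v\in T}G_n(u,v)+2\omega_{n,m}.
\end{equation}
As $T$ is a finite subset of $F$, \eqref{eq:lil} and \eqref{eq:osc} give $\limsup_nnD_n/a_n\le\sigma+2C\eta_m$. Letting $m\to\infty$, we obtain almost surely
\[
\limsup_{n\to\infty}nD_n/a_n\le\sigma<\liminf_{n\to\infty}n\varepsilon_n/a_n.
\]
So $F\subseteq F_p(\bar\mu_n,\varepsilon_n)$ for all large $n$, and Lemma~\ref{lem:slln} supplies the other half of the Hausdorff convergence.

(ii) The hypothesis forces $\varepsilon_n\to0$, so almost surely $F_p(\bar\mu_n,\varepsilon_n)\subseteq K$ for all large $n$. Let $A$ be the event that $\dvechaus(F,F_p(\bar\mu_n,\varepsilon_n))\to0$, and fix $u,v\in F$ and $m\ge1$. On $A$, for all large $n$ there is $z_n\in F_p(\bar\mu_n,\varepsilon_n)$ with $d(u,z_n)\le r_m$. Since $\Phi(z_n)\ge\Phi(v)$,
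\[
n\varepsilon_n\ge n\big(\Phi_n(z_n)-\Phi_n(v)\big)\ge G_n(z_n,v)=G_n(u,v)-G_n(u,z_n)\ge G_n(u,v)-\omega_{n,m}.
\]
By \eqref{eq:lil} and \eqref{eq:osc}, we get $\limsup_nn\varepsilon_n/a_n\ge s_\mu(u,v)-C\eta_m$ almost surely on $A$. Let $m\to\infty$, and let $(u,v)$ run through a sequence of pairs with $s_\mu(u,v)\to\sigma$. Then $\limsup_nn\varepsilon_n/a_n\ge\sigma$ almost surely on $A$. By hypothesis this inequality has probability zero, so $\P(A)=0$.
\end{proof}

\appendix

\section{Proofs of the companion results}\label{app:companion}

We keep the notation of Section~\ref{sec:proofs}. The first proof also uses the multivariate central limit theorem and Gaussian concentration \cite[Theorem~5.8]{BLM}. The latter says that if $\Gamma$ is the largest coordinate of a centered Gaussian vector whose variances are at most $\rho^2>0$, then $\P(\Gamma\ge\E\Gamma+z)\le e^{-z^2/(2\rho^2)}$ for all $z\ge0$.

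\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By Lemma~\ref{lem:slln}, it is enough to bound $\limsup_n\P(D_n>\varepsilon_n)$. Taking $N=n$ in \eqref{eq:max} gives, for all $m\ge1$ and $t\ge1$,
\begin{equation}\label{eq:weak}
\limsup_{n\to\infty}\P\big(\omega_{n,m}>(2+\tau)\eta_m\sqrt{tn}\big)\le2e^{-t}.
\end{equation}
For a finite non-empty set $T\subseteq F$, the variable $n^{-1/2}\max_{u,v\in T}G_n(u,v)$ converges in law to the largest coordinate $\Gamma_T\ge0$ of a centered Gaussian vector with variances at most $\sigma^2/2$. By \eqref{eq:weak} with $m=1$, we have $\P(\Gamma_T>(2+\tau)\eta_1\sqrt t)\le2e^{-t}$ for all $T$ and all $t\ge1$. Hence $M:=1+\sup_T\E\Gamma_T$ is finite.

Given $t\ge1$, choose $m$ with $2(2+\tau)\eta_m\sqrt t\le1/3$, and let $T$ be as in \eqref{eq:upper}. With probability tending to one, \eqref{eq:upper} holds and $\varepsilon_n\sqrt n\ge c-1/3$. So \eqref{eq:weak} yields
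\[
\limsup_{n\to\infty}\P(D_n>\varepsilon_n)\le\P(\Gamma_T\ge c-2/3)+2e^{-t}.
\]
Note that $c-2/3>\E\Gamma_T+(c-M)$. The first term on the right is therefore $0$ if $\sigma=0$, and at most $e^{-(c-M)^2/\sigma^2}$ otherwise. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Standard deviation is a seminorm, so $s_\mu$ and $s_{\bar\mu_n}$ are pseudometrics. On $K$, they are bounded by $\sqrt{2\tau}\,d$ and $(\frac2n\sum_{i=1}^n L(Y_i)^2)^{1/2}d$ respectively. By the SLLN, almost surely the latter constants stay bounded and $s_{\bar\mu_n}\to s_\mu$ on a countable dense subset of $K\times K$. The convergence is then uniform on $K\times K$.

Now $\hat\sigma_n$ is the $s_{\bar\mu_n}$-diameter of $F_p(\bar\mu_n,\varepsilon_{1,n})$. This set eventually lies in $K$, and it converges to $F$ in $\dhaus$ by Theorem~\ref{thm:main}(i). So $\hat\sigma_n$ tends to the $s_\mu$-diameter of $F$, which is $\sigma$. Theorem~\ref{thm:main}(i) then gives (ii), and it gives (i) when $\sigma>0$. If $F$ is a singleton, then $\dhaus(\,\cdot\,,F)=\dvechaus(\,\cdot\,,F)$, and (i) follows from Lemma~\ref{lem:slln}.
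\end{proof}

\section{The degenerate case}\label{app:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $e_*,e_0,e_1,e_2,\ldots$ be orthonormal in a Hilbert space. For $k\ge1$, set $q_k:=2^{-100^k}$ and $\beta_k:=2^{-k}q_k$. Let $\mu$ be the law of
\[
Y=2\zeta e_0+\sum_{k\ge1}2^{-k}\xi_ke_k,
\]
where $\zeta$ is a uniform sign, $\xi_k$ is Bernoulli with mean $q_k$, and all of these are independent. Write $S$ for the support of $\mu$ and $b=\sum_k\beta_ke_k$ for its mean. Define
\[
x_\pm:=b\pm e_*,\qquad x_k:=x_+-\beta_ke_k,\qquad X:=S\cup\{x_+,x_-\}\cup\{x_k:k\ge1\}.
\]
The space $X$ is compact and $\CovNum_X(2^{-k})\le2^{k+1}+k+2$, so it is HBD. Up to an additive constant, $\Phi(x)=\|x-b\|^2$. This is $1$ at $x_\pm$, is $1+\beta_k^2$ at $x_k$, and is at least $4$ on $S$. Thus $F_2(\mu)=\{x_+,x_-\}$. Each point of $S$ is equidistant from $x_+$ and $x_-$, so $\sigma_2(\mu)=0$. Writing $\bar Y_n$ for the sample mean, we have
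\begin{equation}\label{eq:hilbert}
\Phi_n(x)-\Phi_n(x_+)=\|x-b\|^2-1-2\langle x-x_+,\bar Y_n-b\rangle.
\end{equation}

For $k\ge2$, take $n=q_{k-1}^{-20}$. Let $A_k$ be the event that $Y_1,\ldots,Y_n$ are orthogonal to every $e_j$ with $j\ge k$, and that $\|\bar Y_n-b\|\le n^{-1/3}$. A union bound and Chebyshev's inequality give $\P(A_k^c)\le2nq_k+5n^{-1/3}$, which tends to $0$. We now work on $A_k$, with $k$ large.

For $x\in S\cup\{x_1,\ldots,x_{k-1}\}$, we have $\|x-b\|^2-1\ge\beta_{k-1}^2\ge q_{k-1}^4=n^{-1/5}$. So \eqref{eq:hilbert} is at least $n^{-1/5}-2\,\diam(X)\,n^{-1/3}>n^{-1/4}$. It follows that
\[
F_2(\bar\mu_n,n^{-1/4})\subseteq\{x_+,x_-\}\cup\{x_j:j\ge k\}.
\]
For any two points $x,x'$ on the right, $x-x'$ is orthogonal to all the samples, so $\|x-Y_i\|^2-\|x'-Y_i\|^2$ does not depend on $i\le n$. Hence $\hat\sigma_n=0$, and the estimator is the unrelaxed set $F_2(\bar\mu_n)$.

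Finally, \eqref{eq:hilbert} equals $-\beta_k^2$ at $x_k$ and $0$ at $x_-$, so $x_-\notin F_2(\bar\mu_n)$. Every other point of $X$ is at distance at least $2$ from $x_-$. Along these values of $n$, the estimator is therefore at Hausdorff distance at least $2$ from $F_2(\mu)$ with probability tending to one.
\end{proof}

\end{document}
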